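\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Manc}{\mathbf{Man^c}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{On transverse fibre products of\\ manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce defined a category $\Manc$ of manifolds with corners, and proved that transverse fibre products $X\times_ZY$ exist in it. His proof, and the proofs of later generalizations, rest on a combinatorial analysis of how the boundary faces of $X,Y,Z$ are related.

We give a short proof of the full theorem which needs no such analysis. We impose the equations defining $X\times_ZY$ one at a time, and observe that each equation coming from a boundary face of $Z$ makes one boundary inequality redundant. The same local model gives Joyce's description of the corners of a strongly transverse fibre product.
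\end{abstract}

\section{Introduction}
\label{s1}

Manifolds with corners, the spaces with local models $[0,\infty)^k\times\R^{n-k}$, go back to Cerf \cite{Cerf} and Douady \cite{Doua}. Transversality for them was studied by Nielsen \cite{Niel} and by Margalef-Roig and Outerelo Dominguez \cite{MaOu}, essentially for maps into a manifold without boundary. Joyce \cite{Joyc1} introduced a class of smooth maps, forming a category $\Manc$, for which the target may have corners too. His main theorem \cite[Th.~6.4]{Joyc1} says that transverse maps $f:X\to Z$ and $g:Y\to Z$ have a fibre product $W$ in $\Manc$, and describes its topology and its atlas. A companion result \cite[Th.~6.11]{Joyc1} computes the corners of $W$. Both are used in Symplectic Geometry, for instance by Kapota and Solomon \cite{KaSo}. Kottke and Melrose \cite{KoMe} and Joyce \cite{Joyc2} later treated wider classes of maps, using toric monoids.

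The purpose of this paper is to give a simple proof of these two theorems. Locally $W$ is cut out of an ordinary manifold by the inequalities $u_1\geq0,\ldots,u_a\geq0$ which define $X\times Y$, and the difficulty is that the $\dd u_i$ need not be independent there. Each of the $c$ boundary faces of $Z$ at the point in question contributes an equation
\[
\lambda u_s=\mu u_{s'},\qquad \lambda,\mu>0,
\]
where we allow $u_0=0$. Equations of this form keep their form under substitution, so we can perform Gaussian elimination. Each equation removes one variable, by making it either zero or a positive multiple of another. Each equation also lowers the rank of the $\dd u_i$ by at most one. So we finish with $a-c$ inequalities whose differentials have rank at least $a-c$, and these define a corner.

This argument is Lemma \ref{elim} below, and the rest of the existence proof is a translation into and out of coordinates. We use only the definitions of \cite{Joyc1}, elementary calculus and the Inverse Function Theorem. Remark \ref{compare} explains what is taken from earlier proofs and what is avoided.

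Section \ref{s2} recalls manifolds with corners, smooth maps and the corners $C_k(X)$. In \S\ref{s3} we define transversality and state the two results, Theorems \ref{main1} and \ref{main2}. They are proved in \S\ref{s4} and \S\ref{s5}.

\section{Manifolds with corners, and smooth maps}
\label{s2}

The definitions in this section are those of \cite[\S\S2--4]{Joyc1}.

\begin{dfn}
Write $\R^n_k=[0,\infty)^k\times\R^{n-k}$. A function on a subset of $\R^n$ is \emph{smooth} if it extends smoothly to an open neighbourhood. By partitions of unity this is a local condition. An $n$-dimensional \emph{chart} $(U,\phi)$ on a topological space is a homeomorphism $\phi$ from an open set $U$ in some $\R^n_k$ onto a nonempty open subset. Two charts are \emph{compatible} if both transition maps are smooth. An \emph{$n$-manifold with corners} is a paracompact Hausdorff space with a maximal atlas of compatible $n$-dimensional charts. A continuous map between manifolds with corners is \emph{weakly smooth} if it is given by smooth functions in charts.

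Each $x\in X$ is $\phi(0)$ for some chart with $U\subseteq\R^n_a$. We call the components $u_1,\ldots,u_n$ of $\phi^{-1}$ \emph{coordinates centred at} $x$, and $u_1,\ldots,u_a$ the \emph{boundary coordinates}. The number $a$ is the \emph{depth} of $x$, and the germs at $x$ of the faces $\{u_i=0\}$, $1\leq i\leq a$, are the \emph{local boundary components} at $x$. Neither depends on the chart. The points of depth $a$ form a manifold $S^a(X)$, with $T_xS^a(X)=\bigcap_{i=1}^a\ker\dd u_i|_x$.
\end{dfn}

\begin{dfn}
Let $\beta$ be a local boundary component at $x$. A \emph{boundary defining function} at $(x,\beta)$ is a smooth function $b\geq0$ on a neighbourhood of $x$, with $\dd b|_x\neq0$, whose zero set near $x$ is $\beta$. A weakly smooth $f:X\to Y$ is \emph{smooth} if for every $x\in X$ and every boundary defining function $b$ at $f(x)$, the function $b\circ f$ is either zero near $x$ or a boundary defining function at $x$. These maps are the morphisms of $\Manc$. (They are called \emph{strongly smooth} in \cite{Joyc2}.)
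\end{dfn}

We use two conventions throughout. Firstly, $u_0$ denotes the zero function. Secondly, for smooth functions $b,b'$ defined near a given point, $b\sim b'$ means that $b=\lambda b'$ near that point for some smooth $\lambda>0$. This is an equivalence relation, and is preserved by restriction and by weakly smooth pullback.

\begin{lem}
\label{crit}
A weakly smooth map $f:X\to Y$ is smooth if and only if the following holds at each $x\in X$, for some, or equivalently any, centred coordinates. If $u_1,\ldots,u_a$ and $t_1,\ldots,t_c$ are the boundary coordinates at $x$ and $f(x)$, there is a map $p:\{1,\ldots,c\}\to\{0,1,\ldots,a\}$ with $t_r\circ f\sim u_{p(r)}$ for all $r$.
\end{lem}

\begin{proof}
It is enough to show that the boundary defining functions for $\{u_i=0\}$ are exactly the functions $b\sim u_i$. Such functions clearly qualify. Conversely, a boundary defining function $b$ vanishes on $\{u_i=0\}$, so near $x$ we have $b=\lambda u_i$ with $\lambda=\int_0^1(\partial_ib)(u_1,\ldots,\tau u_i,\ldots,u_n)\,\dd\tau$. Then $\dd b|_x\neq0$ gives $\lambda(x)\neq0$, and $b\geq0$ gives $\lambda(x)>0$.
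\end{proof}

The map $p$ is unique, as $\dd u_1,\ldots,\dd u_a$ are linearly independent. The next definition is needed only for Theorem \ref{main2}.

\begin{dfn}
\label{corners}
The \emph{$k$-corners} $C_k(X)$ consist of pairs $(x,A)$, where $x\in X$ and $A$ is a set of $k$ local boundary components at $x$. In centred coordinates we regard $A$ as a subset of $\{1,\ldots,a\}$. Write $X_A=\{u_i=0,\ i\in A\}$, and send each $x'\in X_A$ to the pair formed by $x'$ and the germs at $x'$ of $\{u_i=0\}$, $i\in A$. This identifies $X_A$ with a neighbourhood of $(x,A)$, and these neighbourhoods make $C_k(X)$ a manifold with corners of dimension $\dim X-k$. Put $C(X)=\coprod_{k\geq0}C_k(X)$.

For smooth $f:X\to Y$, with $p$ as in Lemma \ref{crit}, define $C(f):C(X)\to C(Y)$ by
\[
C(f)(x,A)=\bigl(f(x),p^{-1}(A)\bigr).
\]
Thus $C(f)$ selects the local boundary components whose defining functions pull back to defining functions for members of $A$. As $t_r\circ f$ is a positive multiple of $u_{p(r)}$ on a whole neighbourhood of $x$, near $(x,A)$ the map $C(f)$ is the restriction $f:X_A\to Y_{p^{-1}(A)}$. So it is smooth, by Lemma \ref{crit}.
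\end{dfn}

\section{Transversality and fibre products}
\label{s3}

\begin{dfn}
Smooth maps $f:X\to Z$ and $g:Y\to Z$ are \emph{transverse} if, whenever $f(x)=g(y)=z$ with $x\in S^j(X)$, $y\in S^k(Y)$, $z\in S^l(Z)$, we have
\begin{align*}
T_zZ&=\dd f(T_xX)+\dd g(T_yY),\\
T_zS^l(Z)&=\dd f\bigl(T_xS^j(X)\bigr)+\dd g\bigl(T_yS^k(Y)\bigr).
\end{align*}
\end{dfn}

Here is the main theorem, \cite[Th.~6.4]{Joyc1}. We prove it in \S\ref{s4}.

\begin{thm}
\label{main1}
Let $f:X\to Z$ and $g:Y\to Z$ be transverse smooth maps of manifolds with corners, and put $n=\dim X+\dim Y-\dim Z$. Give
\[
W=\{(x,y)\in X\times Y:f(x)=g(y)\}
\]
the subspace topology, and let $\pi_X,\pi_Y$ be the projections. Consider the $n$-dimensional charts $(U,\phi)$ on $W$ for which $\pi_X\circ\phi$ and $\pi_Y\circ\phi$ are smooth and $\dd(\pi_X\circ\phi)\oplus\dd(\pi_Y\circ\phi)$ is injective at every point of $U$.

These charts form a maximal atlas, making $W$ an $n$-manifold with corners. In particular, $n\geq0$ if $W\neq\emptyset$. The maps $\pi_X,\pi_Y$ are smooth, and $(W,\pi_X,\pi_Y)$ is a fibre product $X\times_{f,Z,g}Y$ in $\Manc$.
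\end{thm}

\begin{rem}
\label{compare}
We relate our proof to the earlier ones.

\smallskip\noindent{\bf(a)} From Joyce \cite[\S8]{Joyc1} we take the overall plan: extend $f,g$ across the boundary, discard redundant inequalities, and compare the number left with a dimension. To carry it out, he sorts the boundary components of $Z$ by their behaviour under $f$ and $g$, and derives four combinatorial conditions (A)--(D) from a lemma on $C(f),C(g)$. These involve an equivalence relation with two types of class. He then proves four rules (i)--(iv) for discarding inequalities, checks that they can be applied simultaneously, and counts the survivors. All of this is replaced by Lemma \ref{elim}. We do not need to know in advance which inequalities survive, or which of $X,Y$ they come from.

\smallskip\noindent{\bf(b)} Kottke and Melrose \cite[\S11]{KoMe} extend the existence theorem to b-transversal b-maps, under which boundary defining functions may pull back to monomials. They decompose the set $W$ into binomial subvarieties, and obtain a fibre product when certain monoids are freely generated. Joyce \cite[Th.s~4.27--4.28]{Joyc2} proves analogues of both our theorems for interior maps of manifolds with generalized corners. These results concern larger classes of maps or spaces, and need a theory of toric monoids and their local models. We do not reprove them, and we use none of this theory.
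\end{rem}

Next we turn to the corners of $W$. For $j,k,l\geq0$, consider the restrictions of $C(f),C(g)$ to smooth maps
\begin{equation}
C_j(X)\cap C(f)^{-1}(C_l(Z))\longrightarrow C_l(Z)\longleftarrow C_k(Y)\cap C(g)^{-1}(C_l(Z)).
\label{pieces}
\end{equation}
Write $P_{jkl}$ for their topological fibre product, so that
\[
P=\textstyle\coprod_{j,k,l}P_{jkl}=C(X)\times_{C(Z)}C(Y).
\]

\begin{dfn}
Transverse maps $f,g$ are \emph{strongly transverse} if $P_{jkl}\neq\emptyset$ implies that $j+k>l$ or $j=k=l=0$.
\end{dfn}

\begin{thm}
\label{main2}
In the situation of Theorem \ref{main1}, the maps \eqref{pieces} are transverse, so each $P_{jkl}$ is a fibre product in $\Manc$. The map $\Phi=(C(\pi_X),C(\pi_Y))$ takes $C_i(W)$ diffeomorphically onto an open subset of $\coprod_{j+k-l=i}P_{jkl}$. Moreover $\Phi:C(W)\to P$ is surjective if and only if $f,g$ are strongly transverse. In that case $\Phi$ gives diffeomorphisms
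\[
C_i(W)\cong\textstyle\coprod_{j+k-l=i}P_{jkl},\qquad C(W)\cong C(X)\times_{C(Z)}C(Y).
\]
\end{thm}

The strongly transverse case is \cite[Th.~6.11]{Joyc1}, and the necessity of strong transversality is observed just after it. The open embedding for all transverse $f,g$ is a by-product of our proof, which is given in \S\ref{s5}. The following variant of \cite[Ex.~6.12]{Joyc1} shows both kinds of elimination step, and where transversality enters.

\begin{ex}
Let $X=[0,\infty)$, $Y=[0,\infty)\times\R$ and $Z=[0,\infty)^2$, with $f(x)=(x,x)$ and $g(y,v)=(y,e^vy)$. The first equation $x=y$ eliminates $x$, and turns the second into $(1-e^v)y=0$. Near a point $(0,0,v)$ with $v\neq0$ the maps are transverse, and this equation eliminates $y$ by forcing $y=0$. So $W$ is locally a line. At $(0,0,0)$ transversality fails, and $W$ consists of three rays meeting at a point.
\end{ex}

\section{Proof of Theorem \ref{main1}}
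\label{s4}

We begin with the elimination lemma, which concerns ordinary manifolds.

\begin{lem}
\label{elim}
Let $V_0$ be a manifold without boundary and $o\in V_0$. Let $u_1,\ldots,u_a$ be smooth functions vanishing at $o$, with independent differentials at $o$. Suppose that
\begin{equation}
h_r=\lambda_ru_{p(r)}-\mu_ru_{q(r)},\qquad r=1,\ldots,c,
\label{binom}
\end{equation}
also have independent differentials at $o$, where $\lambda_r,\mu_r>0$ are smooth and $p(r),q(r)\in\{0,1,\ldots,a\}$. Let $V=\{h_1=\cdots=h_c=0\}$, a submanifold near $o$. Then there is $I\subseteq\{1,\ldots,a\}$ with $|I|=a-c$ such that:
\begin{itemize}
\item[\rm(a)] for each $i\leq a$ there is $s\in I\cup\{0\}$ with $u_i\sim u_s$ on $V$ near $o$;
\item[\rm(b)] the $\dd u_s$ for $s\in I$ are linearly independent on $T_oV$.
\end{itemize}
\end{lem}

\begin{proof}
We work near $o$, where each $V_r=\{h_1=\cdots=h_r=0\}$ is a submanifold and $\dd h_r\neq0$ on $T_oV_{r-1}$. We construct sets $I_r$ of size $a-r$ satisfying (a) on $V_r$, starting from $I_0=\{1,\ldots,a\}$. Given $I_{r-1}$, on $V_{r-1}$ we can write
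\[
h_r=\lambda u_s-\mu u_{s'},\qquad s,s'\in I_{r-1}\cup\{0\},\quad\lambda,\mu>0.
\]
If $s\neq s'$, we may assume by symmetry that $s\neq0$, and $u_s\sim u_{s'}$ on $V_r$. If $s=s'$, then $0\neq\dd h_r=(\lambda(o)-\mu(o))\,\dd u_s$ on $T_oV_{r-1}$. So $s\neq0$ and $\lambda\neq\mu$ near $o$, whence $u_s=0=u_0$ on $V_r$. In both cases $I_r=I_{r-1}\setminus\{s\}$ will do. Put $I=I_c$.

As $T_oV$ has codimension $c$ in $T_oV_0$, the restrictions of $\dd u_1,\ldots,\dd u_a$ to $T_oV$ span a space of dimension at least $a-c$. By (a) this space is spanned by the $a-c$ covectors $\dd u_s$, $s\in I$, so they are independent.
\end{proof}

The second lemma is a standard fact about immersions. Let $E$ be any subspace of a manifold with corners $M$. Call a chart $(U,\phi)$ on $E$ \emph{immersed} if $\phi:U\to M$ is weakly smooth, with injective derivative at every point.

\begin{lem}
\label{imm}
Let $(U,\phi)$ be an immersed chart on $E$, and $e:W'\to M$ a weakly smooth map with values in $E$. Then $\phi^{-1}\circ e$ is weakly smooth where it is defined. Hence overlapping immersed charts on $E$ have the same dimension and are compatible.
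\end{lem}

\begin{proof}
Let $u\in U$. In a chart on $M$, extend $\phi$ near $u$ to an immersion between open sets in Euclidean spaces. Locally this has a smooth left inverse $\rho$. Since $\phi$ is a homeomorphism onto an open subset of $E$, we have $\phi^{-1}=\rho$ near $\phi(u)$ in $E$. So $\phi^{-1}\circ e=\rho\circ e$ locally. For the last part take $e$ to be the other chart. Both transition maps are then smooth, and the dimensions agree by the chain rule.
\end{proof}

Now let $f:X\to Z$ and $g:Y\to Z$ be smooth, and regard them as maps on $M=X\times Y$. Fix $w=(x,y)\in W$. Coordinates centred at $x$ and $y$ together give coordinates $u_1,\ldots,u_N$ on $M$ centred at $w$, numbered so that $u_1,\ldots,u_a$ are the boundary coordinates of $X$ and of $Y$. Choose coordinates $t_1,\ldots,t_m$ on $Z$ centred at $f(x)$, with boundary coordinates $t_1,\ldots,t_c$, and put
\[
h_r=t_r\circ f-t_r\circ g,\qquad r=1,\ldots,m.
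\]
Near $w$ we have $W=\{h_1=\cdots=h_m=0\}$. By Lemma \ref{crit}, $t_r\circ f\sim u_{p(r)}$ and $t_r\circ g\sim u_{q(r)}$ for $r\leq c$, so $h_1,\ldots,h_c$ have the form \eqref{binom}. In particular, at $w$ their differentials lie in the span of $\dd u_1,\ldots,\dd u_a$.

Transversality at $w$ is equivalent to the following two conditions in $T_w^*M$:
\begin{itemize}
\item[(T1)] $\dd h_1,\ldots,\dd h_c$ are linearly independent;
\item[(T2)] $\dd u_1,\ldots,\dd u_a,\dd h_{c+1},\ldots,\dd h_m$ are linearly independent.
\end{itemize}
Indeed, the condition on strata says that $(\dd h_{c+1},\ldots,\dd h_m)$ maps $\bigcap_{i\leq a}\ker\dd u_i$ onto $\R^{m-c}$, which is (T2). The other condition says that $\dd h_1,\ldots,\dd h_m$ are independent, which given (T2) is equivalent to (T1). From now on $f,g$ are transverse.

\begin{prop}
\label{local}
There are a subset $I\subseteq\{1,\ldots,a\}$ with $|I|=a-c$, and an $n$-dimensional immersed chart on $W\subseteq M$ centred at $w$, such that:
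\begin{itemize}
\item[\rm(a)] the boundary coordinates of the chart are the $u_s|_W$ for $s\in I$;
\item[\rm(b)] $u_i\sim u_{\sigma(i)}$ on $W$ near $w$, for some $\sigma:\{0,\ldots,a\}\to I\cup\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Identify $M$ near $w$ with $\R^N_a$ near $0$. Extend $h_{c+1},\ldots,h_m$ and the positive functions $\lambda_r,\mu_r$ to a neighbourhood of $0$ in $\R^N$, and then extend $h_1,\ldots,h_c$ by the formula \eqref{binom}. By (T2), $V_0=\{h_{c+1}=\cdots=h_m=0\}$ is a submanifold of $\R^N$ near $0$, and $\dd u_1,\ldots,\dd u_a$ are independent on $T_0V_0$. So are $\dd h_1,\ldots,\dd h_c$, since by (T1) they are independent combinations of these.

Lemma \ref{elim} now gives a manifold $V$ of dimension $N-m=n$, a set $I$ and a map $\sigma$. By part (a) of that lemma, near $0$ we have
\[
W=V\cap\{u_i\geq0,\ i=1,\ldots,a\}=V\cap\{u_s\geq0,\ s\in I\}.
\]
By part (b), the $u_s$ for $s\in I$ are the first $a-c$ members of a coordinate system on $V$ centred at $0$. This identifies $W$ near $w$ with $\R^n_{a-c}$ near $0$, and gives the chart.
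\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
As $W$ is closed in $M$, it is paracompact and Hausdorff. The charts of Proposition \ref{local} cover $W$ and are compatible by Lemma \ref{imm}. So they make $W$ an $n$-manifold with corners, whose inclusion in $M$ is weakly smooth with injective derivative. The boundary coordinates of $X$ and $Y$ are among the $u_i$, so $\pi_X,\pi_Y$ are smooth by Proposition \ref{local} and Lemma \ref{crit}. It follows that every chart in the maximal atlas has the properties in the theorem. Conversely, a chart with these properties is immersed, and so lies in the maximal atlas by Lemma \ref{imm}.

Let $\pi_X':W'\to X$ and $\pi_Y':W'\to Y$ be smooth with $f\circ\pi_X'=g\circ\pi_Y'$. The only map $e:W'\to W$ with $\pi_X\circ e=\pi_X'$ and $\pi_Y\circ e=\pi_Y'$ is $e=(\pi_X',\pi_Y')$. It is weakly smooth by Lemma \ref{imm}. Given $w'\in W'$, take the chart of Proposition \ref{local} at $e(w')$. Each of its boundary coordinates $u_s$ comes from a boundary coordinate of $X$ or $Y$, so $u_s\circ e$ is the pullback of that coordinate by the smooth map $\pi_X'$ or $\pi_Y'$. Hence $e$ satisfies the criterion of Lemma \ref{crit} at $w'$. Thus $e$ is smooth, and $W$ is a fibre product.
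\end{proof}

\section{Proof of Theorem \ref{main2}}
\label{s5}

Every point of $P$ or $C(W)$ lies over some $w\in W$. Fix $w$, and keep the notation of \S\ref{s4}. Points of $C(X)\times C(Y)$ over $w$ correspond to subsets $A\subseteq\{1,\ldots,a\}$, and a neighbourhood of $A$ is identified with the face $M_A$. By Definition \ref{corners}, $A$ lies in $P$ if and only if $p^{-1}(A)=q^{-1}(A)$. We then call $A$ \emph{balanced}, and write $L(A)$ for this common subset of $\{1,\ldots,c\}$. Such an $A$ lies in a piece $P_{jkl}$ with $j+k=|A|$ and $l=|L(A)|$. So strong transversality says that $|A|>|L(A)|$ for all $w$ and all nonempty balanced $A$. From \eqref{binom}, for balanced $A$ we have
\begin{equation}
\dd h_r\in\operatorname{span}\{\dd u_i:1\leq i\leq a,\ i\notin A\}\quad\text{for all }r\in\{1,\ldots,c\}\setminus L(A).
\label{block}
\end{equation}

\medskip\noindent{\bf Step 1: the maps \eqref{pieces} are transverse.} Near a balanced $A$, the maps $C(f),C(g)$ are the restrictions $f,g:M_A\to Z_{L(A)}$. So we must check (T1) and (T2) on $M_A$, omitting the $u_i$ for $i\in A$ and the $h_r$ for $r\in L(A)$. Restricting covectors to $M_A$ means dividing by the span of the $\dd u_i$, $i\in A$. This preserves (T2), and by \eqref{block} it preserves (T1).

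Thus by Theorem \ref{main1}, $P_{jkl}$ is a manifold with corners of dimension $n-(j+k-l)$. Near $A$, projection to $M$ identifies it with $W\cap M_A$, and its charts with immersed charts on $W\cap M_A\subseteq M$.

\medskip\noindent{\bf Step 2: $\Phi$ is an injective local diffeomorphism.} By Proposition \ref{local}, points of $C(W)$ over $w$ correspond to subsets $S\subseteq I$, and $\Phi(S)=\sigma^{-1}(S)$. The map $\sigma$ is uniquely determined, as the $\dd u_s$ for $s\in I$ are independent on $T_wW$. Hence $\sigma$ fixes $I\cup\{0\}$, and $\sigma\circ p=\sigma\circ q$ because $u_{p(r)}\sim u_{q(r)}$ on $W$. Therefore $\sigma^{-1}(S)$ is balanced and $\sigma^{-1}(S)\cap I=S$. So $\Phi$ maps $C(W)$ injectively to $P$.

Near $S$, projection to $M$ identifies $C(W)$ with $W\cap M_S$, and its charts with immersed charts. By Proposition \ref{local}(b),
\[
W\cap M_S=W\cap M_{\sigma^{-1}(S)}\quad\text{near }w.
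\]
As $\Phi$ is continuous and commutes with the projections to $M$, it is locally the identity map of this set. By Lemma \ref{imm} it is a local diffeomorphism, and the dimensions $n-|S|$ and $n-(j+k-l)$ agree. That is, $|S|=j+k-l$.

\medskip\noindent{\bf Step 3: surjectivity.} Suppose $f,g$ are strongly transverse, and let $A$ be balanced. Put $S=A\cap I$, and let $D$ be the symmetric difference of $A$ and $\sigma^{-1}(S)$. Then $D\cap I=\emptyset$, and $D$ is balanced since preimages commute with symmetric differences. Consider the covectors
\[
\dd h_r\ \ \bigl(r\in\{1,\ldots,c\}\setminus L(D)\bigr),\qquad \dd u_s\ \ (s\in I)
\]
in $T_w^*M$. Those in the first family are independent and vanish on $T_wW$, and those in the second are independent on $T_wW$. So all are independent. By \eqref{block} and $D\cap I=\emptyset$, they lie in the span of the $\dd u_i$ with $1\leq i\leq a$ and $i\notin D$. Hence
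\[
\bigl(c-|L(D)|\bigr)+(a-c)\leq a-|D|,
\]
that is, $|D|\leq|L(D)|$. Strong transversality forces $D=\emptyset$, so $A=\Phi(S)$.

Conversely, if $\Phi$ is surjective then each nonempty balanced $A$ is $\sigma^{-1}(S)$ for some nonempty $S\subseteq I$. Step 2 gives $|A|-|L(A)|=|S|>0$, so $f,g$ are strongly transverse. This proves Theorem \ref{main2}.\qed

\end{document}
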